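# The Approximability of Exactly Fair Hierarchical Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

A hierarchical clustering is exactly fair if every cluster contains the protected groups in the same proportions as the whole data set. For Dasgupta's cost, polylogarithmic approximations are known when these proportions may be perturbed. For exact fairness, the best published ratio is $\tilde O(n^{5/6})$.

In this paper we give an $n^{O(1/\log\log n)}$-approximation that runs in quasi-polynomial time, for arbitrary proportions and polylogarithmically many groups. Under the subexponential hardness of Learning with Errors, this ratio is optimal up to the constant in the exponent, even for two groups of equal size. Assuming only that NP has no quasi-polynomial time algorithms, we rule out the ratio $2^{\epsilon\sqrt{\log n}}$, and hence every polylogarithmic ratio.

## 1 Introduction

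A hierarchical clustering organizes a data set at all granularities at once. When the points belong to protected groups, it is natural to ask that every cluster, large or small, represent these groups properly.

Ahmadian et al. [1] began the algorithmic study of this requirement. They found constant-factor approximations for two maximization objectives. For Dasgupta's cost [9] they obtained the ratio $O(n^{5/6}\log^{5/4}n)$, for two groups of equal size, and asked for better upper and lower bounds. Knittel et al. [10, 11] later reached a polylogarithmic ratio by letting the proportions inside a cluster drift. This leaves open whether such a ratio is possible for the original problem, where no violation is allowed.

**Our contributions.** We show that it is not, and we identify the correct ratio.

- There is a quasi-polynomial time $n^{O(1/\log\log n)}$-approximation that never violates fairness (Theorem 5). It handles exact proportions as well as the cap $\alpha=1/t$ on representation.
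- Under the subexponential Learning with Errors (LWE) assumption, no quasi-polynomial time algorithm achieves $n^{o(1/\log\log n)}$ (Theorem 11).
- Unless NP has quasi-polynomial time algorithms, no such algorithm achieves $2^{\epsilon\sqrt{\log n}}$, for some constant $\epsilon>0$ (Theorem 11).

The upper and lower bounds have a common source. Each scale of a hierarchy can double the number of kinds of color imbalance that must cancel separately. With $L$ scales, each a factor $n^{1/L}$ apart, two colors behave like $2^L$ colors. The resulting lattice-type problem in dimension $2^L$ stops being tractable when $L$ is of order $\log\log n$.

Our ratios are measured against the best *fair* tree. The guarantees of [1, 10, 11] hold against the best unconstrained tree and are achieved in polynomial time. Our algorithm is not polynomial, and it is of theoretical interest only.

**Related work.** Without fairness, cost has an $O(\sqrt{\log n})$-approximation [6, 8], and the Small Set Expansion hypothesis excludes constant ratios [6]. We know of no earlier hardness of approximation for fair cost beyond what the unconstrained problem gives.

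Fairlets and exact proportions come from Chierichetti et al. [7], and bounded representation from [2]. For flat clustering, Vakilian [20] gives an $O(\log k)$-approximation for pairwise fair $k$-median without violations. Casel et al. [5] prove NP-hardness of fair correlation clustering on trees by reducing from a number partitioning problem.

We borrow several tools. Tree cut sparsifiers are due to Räcke [14], and dissociated sets are standard in additive combinatorics [19]. We peel off such sets in the way that Nagamochi and Ibaraki [13] peel off forests. Our rounding is an instance of the absorbing method [17]. Our dynamic program is pruned by the sampling argument of Althöfer [3] and Lipton et al. [12].

## 2 Formulation

### 2.1 The cost objective

An instance $G=(V,s)$ has $n$ points and a symmetric similarity function $s\ge0$. We write $s(A,B)$ for the total similarity between $A$ and $B$, and $s(V)$ for the sum over all pairs. A hierarchical clustering is a rooted tree $T$ with leaf set $V$. The leaves below an internal node form a *cluster*. With $u\vee v$ denoting the least common ancestor,
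$$\mathrm{cost}(T)=\sum_{\{u,v\}}s(u,v)\,|\mathrm{leaves}(T[u\vee v])|.$$

Logarithms are binary, and *quasi-polynomial* means $2^{\mathrm{polylog}(n)}$. A function on a set is extended to subsets by summation.

### 2.2 Notions of fairness

Each point has one of $c\le\mathrm{polylog}(n)$ colors, and $n_i$ points have color $i$. We treat two constraints.

*Exact proportions.* A set is fair if an $n_i/n$ fraction of it has color $i$, for every $i$. Put $a_i(v)=n\cdot\mathbf 1[v\text{ has color }i]-n_i$ and $f=n/\gcd(n_1,\dots,n_c)$.

*Bounded representation.* For an integer $t$, a set is fair if no color makes up more than $1/t$ of it. We assume that $V$ is fair. Put $a_i(v)=1-t\cdot\mathbf 1[v\text{ has color }i]$ and $f=t$.

In both cases, $S$ is fair if and only if $a(S)\ge0$ coordinatewise. A *fairlet* is a nonempty fair set that cannot be split into two nonempty fair sets. Every fairlet has size in $[f,2f)$. For the second constraint, this is shown in the appendix of [1].

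**Definition 1 (Fair hierarchy).** A tree is *fair* if all its clusters are fair and every node with a leaf child has only leaf children. We write $\mathrm{OPT}$ for the least cost of a fair tree.

The condition on leaves follows [10]. Under exact proportions it does not change $\mathrm{OPT}$, because the leaf children of a node form a fair set. Our lower bounds use two colors of equal size, where exact proportions and the cap $1/2$ coincide.

## 3 Nested fairlet decomposition

We assume that $n$ is large, and set
$$L=\lfloor\tfrac12\log\log n\rfloor,\qquad I=\lceil\log n\rceil,\qquad d=\lceil5c\,6^L\log n\rceil .$$
Let $K$ be the least power of two with $K^L\ge n$, and let $m_j=2fK^j$. Then $d$ is polylogarithmic, while $K=n^{\Theta(1/\log\log n)}$ exceeds every polylogarithm. Moreover,
$$(d^2+1)^{2^{L+1}}\le K.\tag{1}$$

A *nested fairlet decomposition* is a sequence of partitions of $V$ into *cells*, one for each level $0,\dots,L$. The level-0 cells are fairlets, and the only level-$L$ cell is $V$. Each level-$j$ cell with $j\ge1$ is a union of at most $K$ cells of level $j-1$, its children. A level-$j$ cell is therefore fair and has at most $m_j$ points.

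Scale the largest similarity to $n^3$ and replace each $s(u,v)$ by $\lfloor s(u,v)\rfloor+1$. This loses at most a factor 2 and lets us apply the following result.

**Theorem 2 (Räcke, Shah and Täubig [15]).** *For polynomially bounded integer similarities, a polynomial time algorithm computes, with high probability, a rooted tree $R$ with leaf set $V$, height $O(\log n)$ and edge weights $w$ that has the following property. For every $S\subseteq V$, the least weight of an edge set separating $S$ from $V\setminus S$ in $R$ lies between $s(S,V\setminus S)$ and $O(\log^4n)\,s(S,V\setminus S)$.*

We make $R$ binary, of height $O(\log^2n)$, by inserting edges that may not be cut.

**Definition 3 (Cut sequence).** A *cut sequence* is a chain $E_0\supseteq\dots\supseteq E_L=\emptyset$ of edge sets of $R$. Its *price* is $\sum_{j<L}m_{j+1}w(E_j)$. The *level-$j$ pieces* are the nonempty sets of leaves of the components of $R-E_j$. The children of a piece are the pieces one level down that it contains.

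Pieces or cells at different levels count as different objects, even when they are equal as sets.

**Lemma 4.** *There are a nested fairlet decomposition and a cut sequence of price at most $K^2\,\mathrm{OPT}$ such that every piece lies in a cell of the same level.*

All omitted proofs are in the Appendix.

## 4 Optimizing cost with fairness

**Theorem 5.** *For either fairness constraint, a randomized quasi-polynomial time algorithm returns, with high probability, a fair tree of cost at most $n^{O(1/\log\log n)}\,\mathrm{OPT}$.*

Pieces are usually unfair. We need a cheap cut sequence whose pieces can be regrouped into small fair sets at every level. A dynamic program cannot remember the imbalance of every piece, so we certify that regrouping is possible with polylogarithmically many numbers.

Each piece receives a *charge* in an abelian group, written in terms of a small dictionary. The charges must cancel. There must also be enough spare pieces to move any dictionary element across a split. Cells for which spare pieces are scarce are set aside in a second class, which has its own dictionary. Two classes per level turn out to be enough.

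**Dissociated sets.** A finite family in an abelian group is *dissociated* if its subfamilies have distinct sums. Let $\mathrm{Span}(Z)$ be the set of combinations of $Z$ with coefficients in $\{-1,0,1\}$. If $Z$ is a maximal dissociated subfamily of $X$, then $X\subseteq\mathrm{Span}(Z)$. Indeed, adding any other element to $Z$ creates two disjoint subfamilies with equal sums, and one of them contains that element.

**Classes.** A *class* is a binary string $\gamma$ of length at most $L$. Its level is $L-|\gamma|$, and the empty string is the *root* class. Let $N_\gamma=K^{\#\{\text{zeros in }\gamma\}}$ and $p_\gamma=\lfloor N_\gamma/K^3\rfloor$.

**Definition 6 (Scheme).** A *scheme* defines the following objects, from level 0 upward. Let $A_\gamma=\mathbb Z^c$ at level 0, and $A_\gamma=\Gamma_{\gamma0}\times\Gamma_{\gamma1}$ at higher levels. For every non-root class $\gamma$:

1. The scheme specifies dissociated sets $D_{\gamma,0},\dots,D_{\gamma,I}\subseteq A_\gamma$. Their elements are represented by integer vectors with entries of absolute value at most $2n^2$. Their disjoint union $D_\gamma$ is the *dictionary*.
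2. We require that no dissociated subset of $\mathcal V_\gamma=\bigcup_i\mathrm{Span}(D_{\gamma,i})$ has more than $d$ elements. In particular, $|D_\gamma|\le d(I+1)<d^2$.
3. For a vector $u$ indexed by $D_\gamma$, put $\|u\|=\max_i\max_{\lambda\in D_{\gamma,i}}2^{-i}|u_\lambda|$. For integral $u$, put $\mathrm{ev}(u)=\sum_\lambda u_\lambda\lambda$.
4. Let $\Lambda_\gamma$ be the lattice generated by the integral $u$ with $\mathrm{ev}(u)=0$ and $\|u\|\le2K$. Let $\Gamma_\gamma=\mathbb Z^{D_\gamma}/\Lambda_\gamma$, and write $[u]$ for the coset of $u$.

A *$(\gamma,i)$-trap* is a set
$$Q=\mathrm{Span}(Z_1)\cap\dots\cap\mathrm{Span}(Z_{d^2}),\qquad Z_k\subseteq\mathcal V_\gamma,\quad|Z_k|\le d,$$
such that some $\lambda\in D_{\gamma,i}$ is not a sum of at most $d^2$ elements of $Q$, with repetitions allowed.

There are quasi-polynomially many schemes and traps. All of these objects can be computed in quasi-polynomial time, by enumeration and Hermite normal form.

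**Definition 7 (Certificate).** A *certificate* for a scheme is a cut sequence together with labels on the pieces below level $L$. Each such piece $x$ has:

- a bit, where the bits on the path from $V$ down to $x$ spell the class $\gamma$ of $x$;
- a *grade* $i(x)\in\{0,\dots,I\}$;
- a vector $u(x)\in\{-1,0,1\}^{D_\gamma}$ supported on $D_{\gamma,i(x)}$;
- possibly a *mark*.

The *charge* of $x$ is $\chi(x)=\mathrm{ev}(u(x))$, and $\chi(V)=0$. The *weight* of a level-$j$ piece of class $\gamma$ is
$$\omega(x)=\frac{2^{-i(x)}+|x|/m_j}{N_\gamma}+\sum_{y\text{ child of }x}\omega(y),$$
where the first term is omitted for $V$. We require three conditions.

- **(C1)** At level 0, $\chi(x)\le a(x)$. At higher levels, $\chi(x)=([u(x^0)],[u(x^1)])$, where $x^b$ is the set of children of $x$ with bit $b$.
- **(C2)** Every piece of class $\gamma$ has $\omega(x)\le K^3/N_\gamma$.
- **(C3)** The sum of $2^{-i(x)}$ over the marked pieces of class $\gamma$ is at most $d^4p_\gamma$.

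The certificate is *$\theta$-rich* if, for every $(\gamma,i)$-trap $Q$, at least $\theta2^ip_\gamma$ marked pieces of class $\gamma$ and grade at most $i$ have charge outside $Q$.

We show that a cheap certificate exists, that one can be found, and that it can be turned into a tree.

**Lemma 8.** *Some scheme has a 1-rich certificate of price at most $K^2\,\mathrm{OPT}$.*

**Lemma 9.** *Given a scheme that has a 1-rich certificate of price $\pi$, one can find a $\frac12$-rich certificate of price at most $\pi$ in quasi-polynomial time.*

**Lemma 10.** *Given a $\frac12$-rich certificate of price $\pi$, one can build a fair tree of cost at most $2K^{29}(m_0s(V)+\pi)$ in expected quasi-polynomial time.*

*Proof of Theorem 5.* Run Lemma 9 on every scheme, and apply Lemma 10 to the cheapest $\frac12$-rich certificate found. Every cluster of a fair tree has at least $f$ points, so $m_0s(V)\le2\,\mathrm{OPT}$. By Lemma 8 the ratio is at most $K^{32}$, including the rounding of similarities. ∎

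## 5 Hardness of optimizing cost with fairness

Our sharp bound uses LWE [16], in the form with a short secret [4].

**Assumption (Subexponential LWE).** There is $\delta_0>0$ such that the following holds for every constant $\delta\in(0,\delta_0]$. Let $q$ be the least prime above $2^{\kappa^\delta}$, and let $A\in\mathbb Z_q^{\kappa\times\kappa}$ be uniform. Let $\xi,\eta\in\mathbb Z^\kappa$ have discrete Gaussian entries of width $\sqrt\kappa$. Then no classical randomized algorithm running in time $2^{\kappa^{\delta_0}}$ distinguishes $(A,A\xi+\eta\bmod q)$ from uniform with advantage $1/2$ for all large $\kappa$.

The only property of $\xi$ and $\eta$ that we use is that their entries have absolute value at most $\kappa$ with probability $1-o(1)$.

**Theorem 11.** *Consider instances with equally many red and blue points.*

*(a) There is $\epsilon>0$ such that no quasi-polynomial time algorithm has ratio $2^{\epsilon\sqrt{\log n}}$, unless NP has quasi-polynomial time algorithms (randomized ones, if the approximation algorithm is randomized).*

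*(b) Under subexponential LWE, for every $C\ge1$ there is $\epsilon>0$ such that no algorithm running in time $2^{(\log n)^C}$ has ratio $n^{\epsilon/\log\log n}$.*

Both parts follow from one reduction, in which two colors simulate $2^\ell$ independent constraints.

**Lemma 12.** *Let $N$ vectors in $\mathbb Z^{2^\ell}$, called items, sum to zero. Let $k,g,\ell\ge1$, and let the integer $z\ge10$ bound $N,\ell,k,g$ and the $\ell_1$-norm of every item. In time $z^{O(\ell)}$ one can construct an instance with $z\le n\le z^{O(\ell)}$ points, half red and half blue, such that:*

1. *If the items can be partitioned into zero-sum groups of at most $k$ items, then $\mathrm{OPT}\le5Nk$.*
2. *If $h$ of the items lie in no zero-sum set of at most $2g$ items, then $\mathrm{OPT}\ge hg/8$.*

We name each coordinate by a string of $\ell$ bits. One unit of that coordinate becomes a monochromatic set of points, which is dense or sparse at scale $j$ according to the $j$th bit. A cheap fair tree cannot balance a dense set against sparse ones. It must therefore balance every coordinate separately.

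## 6 Conclusions

Under subexponential LWE, the best ratio achievable for exactly fair cost in quasi-polynomial time is $n^{\Theta(1/\log\log n)}$. The relaxation of fairness in earlier polylogarithmic algorithms is unavoidable under a much weaker assumption.

Two questions remain. Can the ratio $n^\epsilon$ be achieved in polynomial time for every $\epsilon>0$? Can the sharp lower bound be based on NP-hardness rather than on lattices?

# Appendix

## A Proof of Lemma 4

Take an optimal fair tree and split its bottom clusters into fairlets. This does not increase the cost. Number the fairlets from left to right, and add a common uniform shift modulo $K^L$ to the numbers. A level-$j$ cell is the union of the fairlets whose shifted numbers have the same quotient by $K^j$.

Consider two points whose fairlets are $\Delta$ places apart. Their least common ancestor has at least $\Delta f$ leaves, and they lie in different level-$j$ cells with probability at most $\Delta/K^j$. Let $\delta_j$ be the total similarity between different level-$j$ cells. Then some shift gives $\sum_{j<L}m_{j+1}\delta_j\le2LK\,\mathrm{OPT}$.

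For each cell, take a minimum cut of $R$ separating it from the other points. Let $E_j$ be the union of these cuts over all cells of level at least $j$. Each piece then lies in a cell. Since the $m_j$ grow geometrically, the price is $O(\log^4n)\sum_jm_{j+1}\delta_j\le K^2\,\mathrm{OPT}$. ∎

## B Proof of Lemma 8

Fix the cells and pieces of Lemma 4. We will give a bit to every cell below level $L$, which determines the class of every cell. A piece inherits the bit of its cell. We first build the dictionary of one class, and then choose the bits.

### B.1 Building a dictionary

Let $B_\gamma(t)=\{[u]:\|u\|\le t\}\subseteq\Gamma_\gamma$. Define the set $F_\gamma\subseteq A_\gamma$ as follows. At level 0, it consists of the vectors with entries in $[-2n^2,2n^2]$. At higher levels, $F_\gamma=B_{\gamma0}(Kd^2)\times B_{\gamma1}(Kd^2)$. Let $\Omega_\gamma$ be the set of sums of at most $Kd^2$ elements of $F_\gamma$.

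We label the pieces of a non-root class $\gamma$ of level $j$ so that:

- **(P1)** Every cell $C$ of the class has $\sum_{x\subseteq C}(2^{-i(x)}+|x|/m_j)\le d^2$ and $\sum_{x\subseteq C}u(x)\in\Lambda_\gamma$.
- **(P2)** $t\lambda\in F_\gamma$ whenever $\lambda\in D_{\gamma,i}$ and $|t|\le2^i$.
- **(P3)** $\log|\Omega_\gamma|\le5c\,6^j\log n$.

If $j\ge1$, assume that this has been done for $\gamma0$ and $\gamma1$.

*Charges.* In a level-0 cell $C$, let $\chi(x)=a(x)$ for all pieces but one, and $\chi(x)=a(x)-a(C)$ for the last one. Since $a(C)\ge0$, condition (C1) holds. At higher levels, define $\chi(x)$ by (C1).

In both cases, the charges in a cell sum to zero, and every signed sum of the charges of distinct pieces of one cell lies in $F_\gamma$. For $j\ge1$, both facts follow from (P1) for the at most $K$ child cells, since $\|u(y)\|\le2^{-i(y)}$.

*Counting.* At level 0 the elements of $\Omega_\gamma$ have entries of absolute value at most $n^4$, which gives (P3).

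At higher levels, $\Omega_\gamma\subseteq B_{\gamma0}(K^3)\times B_{\gamma1}(K^3)$. Let $\beta\in\{\gamma0,\gamma1\}$. Dividing coordinates by $K$ twice with remainder gives
$$B_\beta(K^3)\subseteq B_\beta(K)+K\cdot B_\beta(K)+K^2\cdot B_\beta(K),$$
where the dot denotes dilation. The map $\mathrm{ev}$ is injective on $B_\beta(K)$ by the definition of $\Lambda_\beta$. Its image lies in $\Omega_\beta$ by (P2). Hence $|\Omega_\gamma|\le|\Omega_{\gamma0}|^3|\Omega_{\gamma1}|^3$, which gives (P3).

In particular $|\Omega_\gamma|\le2^d$. We deduce:

$(*)$ A dissociated family, each of whose members is a sum of at most $d$ elements of $F_\gamma$, has at most $d$ members.

Otherwise, $d+1$ members would have $2^{d+1}$ distinct subset sums in $\Omega_\gamma$.

*Grades.* In each cell, repeatedly remove a maximal family of pieces whose charges are dissociated, until only pieces of charge zero remain. Call the removed families *strata* $1,2,\dots$. By $(*)$, each has at most $d$ pieces. Pieces in stratum $r$ get grade $\lfloor\log r\rfloor$, and pieces of charge zero get grade $I$.

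A cell has at most $d2^i$ pieces of grade $i$ with nonzero charge. So the first sum in (P1) is at most $d(I+1)+2\le d^2$. Each stratum spans all later charges, which gives:

$(**)$ A nonzero charge of grade $i$ has $2^i$ representations on pairwise disjoint sets of pieces of its cell. Each is a signed sum of the charges of at most $d$ pieces of grade at most $i$.

One representation is the piece itself. The others come from the first $2^i-1$ strata.

*Dictionary.* Let $D_{\gamma,i}$ be a dissociated set of **maximum size** among the charges of the grade-$i$ pieces of class $\gamma$. It spans all these charges, so we can choose $u(x)$ with $\mathrm{ev}(u(x))=\chi(x)$.

The sum of $u(x)$ over a cell has norm at most $d^2$ and evaluates to zero. It therefore lies in $\Lambda_\gamma$, which completes (P1). Property (P2) follows from $(**)$. Requirement 2 of Definition 6 follows from $(*)$. The bound on representatives in Definition 6 holds because each dictionary element is the charge of one piece.

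All these properties survive if cells later leave the class, as long as nothing changes below the remaining cells.

### B.2 Choosing the bits

Order the non-root classes in post-order: first the classes that begin with $\gamma0$, then those that begin with $\gamma1$, then $\gamma$. Each class is either *stale* or *fresh*, and a fresh class has a dictionary. Initially all bits are 0 and all classes are stale.

For a cell $C$, let $W(C)$ be the sum of $1/N_\beta$ over $C$ and all cells below it, where $\beta$ is the class of the cell being counted. A cell of class $\gamma$ is *heavy* if $W(C)>2^{L+1}K^2/N_\gamma$.

A fresh class $\gamma$ is *fragile* if there are a grade $i$ and a set $\mathcal E$ of at most $N_\gamma/K^2$ of its cells such that the grade-$i$ charges in its other cells contain no dissociated set of size $|D_{\gamma,i}|$.

While some class is stale or fragile, take the first such class $\gamma$ and perform the following step.

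1. If $\gamma$ is stale, let $\mathcal E$ be its set of heavy cells. Otherwise let $\mathcal E$ witness that it is fragile.
2. If $\mathcal E\ne\emptyset$, write $\gamma=\gamma'01\cdots1$. For each cell of $\mathcal E$, take its ancestor of class $\gamma'0$, which may be the cell itself. Change the bit of that ancestor to 1, and reset all bits below it to 0.
3. Rebuild the dictionary of $\gamma$ as in B.1. Declare $\gamma$ fresh and all later classes stale.

We check below that $|\mathcal E|\le N_\gamma/K^2$. In particular, $\mathcal E$ is empty when $\gamma$ contains no zero, so the step is well defined.

*What a step changes.* Cells move only into classes that begin with $\gamma'1$. A cell that keeps its class but sees a change below it has a class that is a prefix of $\gamma'$. All these classes come after $\gamma$. So the classes up to and including $\gamma$ only lose cells, and their remaining cells keep their charges, grades and values of $W$. In particular, a fresh class has no heavy cell.

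*Termination.* Give a stale class the potential $d^2$, and a fresh class the potential $|D_\gamma|<d^2$. A step lowers the potential of $\gamma$ and leaves earlier potentials unchanged. The vector of potentials thus decreases lexicographically. By (1), there are at most $K$ steps.

*Class sizes.* We claim that every class $\beta$ always has at most $N_\beta$ cells, and argue by induction on steps.

While the claim holds, the sum of $W(C)$ over the cells of any class is at most $2^{L+1}$. By Markov's inequality, every step has $|\mathcal E|\le N_\gamma/K^2$.

The root class has one cell. Class $\beta0$ has at most $K$ times as many cells as class $\beta$. A cell enters class $\beta1$ only when its own bit is changed. This happens to at most $N_{\beta0}/K^2=N_{\beta1}/K$ cells in each of at most $K$ steps. The claim follows.

### B.3 The certificate

At termination all classes are fresh and none is fragile, so we have a scheme. Condition (C1) holds by construction; at $V$ it follows from (P1).

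A piece $x$ in a cell $C$ of non-root class $\gamma$ has $\omega(x)\le d^2W(C)\le K^3/N_\gamma$. Also $\omega(V)\le d^22^{L+1}$. This gives (C2).

For each $\gamma$ and $i$, choose $p_\gamma$ disjoint *teams*. A team consists of at most $d$ cells of class $\gamma$ whose grade-$i$ charges contain a dissociated set of size $|D_{\gamma,i}|$. A greedy choice succeeds, because $\gamma$ is not fragile and $dp_\gamma\le N_\gamma/K^2$. Mark all pieces of the chosen cells. At most $d^2p_\gamma$ cells of class $\gamma$ are chosen, so (P1) gives (C3).

Finally, let $Q$ be a $(\gamma,i)$-trap, and let $Z$ be the dissociated set of one team for $(\gamma,i)$. The set $Z$ has maximum size among the dissociated sets of charges from which $D_{\gamma,i}$ was selected. Hence $D_{\gamma,i}\subseteq\mathrm{Span}(Z)$.

Suppose every element of $Z$ had a representation from $(**)$ that uses only charges in $Q$. Since $Q=-Q$, every element of $D_{\gamma,i}$ would then be a sum of at most $d^2$ elements of $Q$. This is impossible for a trap.

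So for some element of $Z$, each of its $2^i$ disjoint representations contains a piece with charge outside $Q$. Summing over the teams shows that the certificate is 1-rich. ∎

## C Proof of Lemma 9

We use dynamic programming on $R$. At a node $X$, the components of $R-E_0,\dots,R-E_L$ that contain $X$ are *open*. Components lying strictly below $X$ are *closed*. Components without leaves carry arbitrary bits and are otherwise ignored.

A *partial solution* at $X$ fixes the cuts below $X$, the labels of the closed pieces, and the bits of the open components. Its closed pieces must satisfy (C1)–(C3). Its *state* records:

- the bits of the open components;
- for each open component, the number of its points below $X$ and the sum of $a(v)$ over those points;
- for each open component, the sum of $\omega(y)$ and, for each bit, the sum of $u(y)$, over its closed children $y$;
- for each class, the sum in (C3) over the closed pieces.

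These are polylogarithmically many numbers, each with polynomially many possible values.

To combine partial solutions at the children of $X$, we choose the levels at which the two connecting edges are cut, and label the pieces that close. Components that merge must have equal bits. At the root, all remaining components close. Feasibility and the new state depend only on these choices and on the two old states.

It remains to control richness. Give a marked closed piece $x$ of class $\gamma$ the *mass* $2^{-i(x)}/p_\gamma$; by (C3), no piece is marked when $p_\gamma=0$. The total mass $M\le2^{L+1}d^4$ is determined by the state.

For a $(\gamma,i)$-trap with $p_\gamma\ge1$, its *score* is the number of closed pieces counted in the definition of richness, divided by $2^ip_\gamma$. If $x$ is drawn in proportion to mass, the score equals $M\cdot\mathbb E[g(x)]$. Here $g(x)=2^{i(x)-i}$ if $x$ is counted, and $g(x)=0$ otherwise. Thus $g$ takes values in $[0,1]$ and depends only on the class, grade and charge of $x$.

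Let $H$ be the height of $R$, and let $\varepsilon=1/(2^{L+2}d^4(H+1))$. For each node and state, scan the candidate solutions in order of increasing price. Keep a candidate unless some solution already kept has all its scores within $\varepsilon M$ of the candidate's.

Few solutions are kept. If $M=0$, only one is. Otherwise, apply Hoeffding's inequality and a union bound over the traps. Each solution has a list of $O(\varepsilon^{-2}\log(2+\#\text{traps}))$ triples (class, grade, charge) whose averages estimate all its scores within $\varepsilon M/2$. Two kept solutions cannot share a list. There are quasi-polynomially many lists, so the running time is quasi-polynomial.

Now fix a 1-rich certificate of price $\pi$. We claim that at each node of height $h$, some kept solution has the same state as this certificate, no larger price, and scores within $(h+1)\varepsilon M$ of its scores.

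To see this, combine the solutions given by induction, using the choices that the certificate makes at this node. The two inherited errors sum to at most $h\varepsilon M$, because mass is additive. Pruning adds at most $\varepsilon M$.

At the root the error is at most $1/2$. So the cheapest $\frac12$-rich solution kept there has price at most $\pi$. ∎

## D Proof of Lemma 10

A *batch* $(\gamma,S,\sigma)$ consists of a set $S$ of pieces of class $\gamma$ and a number $\sigma=2^{-t}$. We start from the root class with $S=\{V\}$ and $\sigma=1$.

- If $\sigma N_\gamma>K^{26}$, we bisect $S$ as described in D.1. This gives two batches with parameter $\sigma/2$.
- Otherwise the batch is *final*. If its level is positive, it produces the batches $(\gamma0,S^0,\sigma)$ and $(\gamma1,S^1,\sigma)$, where $S^b$ is the set of children of its pieces that have bit $b$.

The clusters of the output are the nonempty point sets of the batches.

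A *test* is given by a class $\beta$ with $N_\beta\ge K^3$, a grade $i$, and a $(\beta,i)$-trap $Q$. For a piece $x$, count the marked pieces of class $\beta$ and grade at most $i$, at or below $x$, whose charge is outside $Q$. Let $\mu(x)$ be this count divided by $2^iN_\beta$. Then $0\le\mu(x)\le\omega(x)$, and richness gives $\mu(V)\ge K^{-3}/2$.

Every batch will satisfy two invariants.

- **(B1)** $u(S)\in\Lambda_\gamma$, unless $\gamma$ is the root class.
- **(B2)** $\omega(S)/\sigma\le K^3+2tK^{-4}$. Moreover, $\mu(S)/\sigma\ge K^{-3}/2-2tK^{-4}$ for every test whose class begins with $\gamma$.

By (B1), $\chi(S)=0$. By (C1), this says that $u(S^b)\in\Lambda_{\gamma b}$ for both bits $b$. So passing to children preserves (B1), and it clearly preserves (B2).

Since $t\le\log N_\gamma\le2\log n$, invariant (B2) implies
$$\omega(S)\le2K^3\sigma,\qquad\mu(S)\ge\frac{\sigma}{4K^3}.\tag{2}$$

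### D.1 Bisecting a batch

Let $r=\sigma N_\gamma>K^{26}$ and $h=\lceil K^2\sqrt r\rceil$. By (C2), every $x\in S$ has $\omega(x)/\sigma\le K^3/r$.

**(A) Reserve switches.** A *switch* for $\lambda\in D_\gamma$ is a pair $(Y^+,Y^-)$ of disjoint subsets of $S$, with at most $d^3$ pieces in total, such that $\chi(Y^+)-\chi(Y^-)=\lambda$. Let $e_\lambda$ be the unit vector for $\lambda$. The vector $u(Y^+)-u(Y^-)-e_\lambda$ evaluates to zero and has norm at most $d^3+1$. Therefore
$$u(Y^+)-u(Y^-)\equiv e_\lambda\pmod{\Lambda_\gamma}.\tag{3}$$

For $i=0,\dots,I$ in this order, we reserve $2h2^i$ switches for each $\lambda\in D_{\gamma,i}$. All reserved switches are disjoint. At stage $i$ we use only *light* pieces, meaning those with $\omega(x)/\sigma\le16K^62^{-i}/r$.

This is possible for the following reason. By (2), each $(\gamma,i)$-trap misses the charges of at least $2^ir/(4K^3)$ pieces of $S$. Also by (2), at most $2^ir/(8K^3)$ pieces are not light. At most $4hd^42^i$ pieces are reserved up to the end of stage $i$. Since $\sqrt r>K^{13}$, every $(\gamma,i)$-trap misses the charges of more than $d^3$ unreserved light pieces.

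From the unreserved light pieces, successively remove $d^2$ maximal families with dissociated charges. Each has at most $d$ pieces, by Definition 6. Let $Q$ be the intersection of their spans. Only the at most $d^3$ removed pieces can have charge outside $Q$, so $Q$ is not a $(\gamma,i)$-trap.

Hence $\lambda$ is a sum of at most $d^2$ elements of $Q$. Representing each summand in a different one of the removed families gives the next switch.

The set $Y$ of all reserved pieces satisfies
$$\omega(Y)/\sigma\le\sum_{i=0}^I2hd^42^i\cdot16K^62^{-i}/r\le K^{-4}.\tag{4}$$

**(B) Split at random.** For half of the switches of each $\lambda$, put $Y^+$ in $S_1$ and $Y^-$ in $S_2$. For the other half, do the opposite. Put each piece of $S\setminus Y$ in $S_1$ or $S_2$ according to an independent uniform sign $\varepsilon_x$. Let $\zeta=\sum_{x\in S\setminus Y}\varepsilon_xu(x)$.

By (2) and the bound on a single piece,
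$$\sum_{x\in S}\|u(x)\|^2\le N_\gamma\,\omega(S)\le2K^3r,\qquad\sum_{x\in S}(\omega(x)/\sigma)^2\le2K^6/r\le2K^{-20}.$$
By Hoeffding's inequality and a union bound, with probability $1-o(1)$ we have $\|\zeta\|\le K^2\sqrt r$ and
$$\Big|\sum_{x\in S\setminus Y}\varepsilon_x\,\psi(x)\Big|\le\sigma K^{-4}\quad\text{for }\psi=\omega\text{ and for every test }\psi=\mu.\tag{5}$$
Indeed, each of the quasi-polynomially many events fails with probability at most $2e^{-K/4}$. We resample until all of them hold.

**(C) Cancel the error.** By (3), the switches contribute zero to $u(S_1)-u(S_2)$ modulo $\Lambda_\gamma$. Together with (B1), this gives $2u(S_1)\equiv\zeta$. Thus $u(S_1)-\zeta/2$ lies in the real span of $\Lambda_\gamma$.

That span has a basis of fewer than $d^2$ vectors of $\Lambda_\gamma$, each of norm at most $2K$. Rounding coefficients in this basis gives an integer vector $v\equiv u(S_1)$ with
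$$\|v\|\le\|\zeta\|/2+d^2K\le h.$$

By (3), reversing a switch for $\lambda$ changes $u(S_1)$ by $\pm e_\lambda$ modulo $\Lambda_\gamma$. For $\lambda\in D_{\gamma,i}$, there are $h2^i\ge|v_\lambda|$ switches available for each sign. We can therefore reverse switches until $u(S_1)\in\Lambda_\gamma$. Then $u(S_2)\in\Lambda_\gamma$ as well, so both halves satisfy (B1).

Only pieces of $Y$ were moved. By (4) and (5), $|2\psi(S_b)-\psi(S)|\le2\sigma K^{-4}$ for $b=1,2$ and every $\psi$ in (5). So both halves satisfy (B2).

### D.2 Fairness and cost

The final level-0 batches partition $V$. Each has $a(S)\ge\chi(S)=0$ by (C1) and (B1), so it is fair. Every other cluster is a union of these. The output is therefore a fair tree.

By (2), a final batch of level $j<L$ has at most
$$m_jN_\gamma\,\omega(S)\le2K^3\sigma N_\gamma m_j\le2K^{29}m_j$$
points. The same bound is trivial for $j=L$. Every level-$j$ piece lies within one final batch of level $j$. So two points in a common level-$j$ piece have a common ancestor with at most $2K^{29}m_j$ leaves.

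By Theorem 2, the total similarity between different level-$j$ pieces is at most $w(E_j)$. Charging each pair to the lowest level at which it shares a piece gives
$$\mathrm{cost}(T)\le2K^{29}\Big(m_0s(V)+\sum_{j<L}m_{j+1}w(E_j)\Big).\qquad∎$$

## E Hardness proofs

### E.1 Proof of Lemma 12

Put
$$Z=z^{20},\qquad X=Z^{\ell+4},\qquad U=XZ^\ell,\qquad y_j=XZ^{2j}.$$
Index the coordinates by *types* $\tau\in\{0,1\}^\ell$.

**Ports.** A *port* is a set of $U$ points of one color, called *units*. An item $v$ has $|v_\tau|$ ports of type $\tau$, which are red if $v_\tau>0$ and blue if $v_\tau<0$. It also has one extra red port and one extra blue port of type $0^\ell$. The total number of ports is $P\le2z^2$.

**Blocks.** For $1\le j\le\ell$, divide each port of type $\tau$ into consecutive *level-$j$ blocks* of $XZ^{j-1+\tau_j}$ units. These partitions are nested. All units of an item form one block at level $\ell+1$, and again one block at level $\ell+2$.

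**Ballast.** Each level-$j$ block owns $y_j$ new red–blue pairs, called *twins*. Their $2y_j$ points are the *ballast* of the block.

**Similarities.** The two points of a twin have similarity $1/n$. Each unit is also similar to every ballast point of each block that contains it.

- For $j\le\ell+1$, each such pair at level $j$ has similarity $1/(2z^5Uy_j^2)$.
- At level $\ell+2$, the pairs of one item have equal similarities, which sum to $1/y_{\ell+2}$.

All other similarities are zero.

For $2\le j\le\ell$, a level-$j$ block contains at most $Z^2$ blocks of level $j-1$. By induction, a block of level $j\le\ell$ has at most $(2j+1)y_j$ points, counting its ballast and that of its sub-blocks. An item thus has at most $3y_{\ell+1}$ points without its top ballast, and at most $3y_{\ell+2}$ points with it. Hence $n\le3zy_{\ell+2}=3zUX=z^{O(\ell)}$.

**Part 1.** Within each zero-sum group, pair every red port with a blue port of the same type. Paired ports have the same block structure. Use the following clusters:

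- every twin, and every pair of corresponding units;
- every pair of corresponding blocks of level $j\le\ell$, with their ballast and that of their sub-blocks;
- every group, once without and once with its top ballast;
- the set $V$.

These clusters form a fair tree. The twins cost at most 1. Levels $1,\dots,\ell+1$ cost at most $Pz^{-5}(\ell(4\ell+2)+3k)\le1$. The top level costs at most $3Nk$. The total is at most $5Nk$.

**Part 2.** Suppose that a fair tree has cost less than $hg/8\le z^2$. Split its bottom clusters into red–blue pairs, which does not increase the cost. These pairs form a perfect matching $M$.

Let $\theta_j=z^{10}y_j$ for $j\le\ell$, and let $\theta_{\ell+1}=gy_{\ell+2}$. Let $\mathcal P_j$ be the partition of $V$ into maximal clusters of size at most $\theta_j$. No $\mathcal P_j$ separates a pair of $M$. Two points separated by $\mathcal P_j$ have a least common ancestor with more than $\theta_j$ leaves.

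Alternating paths of $M$-edges and twins define a perfect matching $M'$ between the red and the blue units. We show that almost all pairs of $M'$ are close together and have equal types.

*Few pairs of $M'$ are separated by $\mathcal P_1$.* The paths are disjoint, and the path of a separated pair contains a separated twin. The number of separated twins is at most
$$z^2n/\theta_1\le3z^3U/Z^2\le U/z^2.$$

*Most units are anchored.* Call a unit *anchored* at level $j\le\ell+1$ if its part of $\mathcal P_j$ contains more than half of the ballast of its level-$j$ block. A unit that is not anchored at level $j$ pays at least $\theta_j/(2z^5Uy_j)\ge z^5/(2U)$ on its level-$j$ pairs. So at most $4U/z^2$ units fail to be anchored at some level.

*Few pairs have different types.* Fix $j\le\ell$. Call a level-$j$ block, and its units, *dense* if $\tau_j=1$ and *sparse* otherwise.

The anchored units of a block all lie in one part of $\mathcal P_j$. One part contains anchored units from at most $\theta_j/y_j=z^{10}$ blocks, and hence at most $z^{10}XZ^{j-1}$ anchored sparse units. At most $PU/(XZ^j)$ parts contain an anchored dense unit, since there are at most that many dense blocks.

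So at most $PU/z^{10}$ pairs of $M'$ consist of an anchored dense unit and an anchored sparse unit in the same part. Summed over $j$, this is at most $2U/z^7$.

Call a pair of $M'$ *good* if it is not separated by $\mathcal P_1$, its units are anchored at every level, and they have the same type. By the three bounds, at most $12U/z^2<U/2$ units lie outside good pairs.

The *home* of an item is the part of $\mathcal P_{\ell+1}$ that contains most of its level-$(\ell+1)$ ballast. Every item has at least $2U$ units, so its home exists and contains more than half of its units. The two units of a good pair belong to items with the same home.

Consider the items with a given home. In each type, their red and blue units differ in number by less than $U$. This difference is a multiple of $U$, so it is zero. Thus **the items with a given home sum to zero**.

Call an item *detached* if at most half of its top ballast lies in its home. At least a quarter of its top-level pairs are then separated by $\mathcal P_{\ell+1}$, so it pays at least $g/4$. A part has at most $gy_{\ell+2}$ points, so it is the home of fewer than $g$ items that are not detached.

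A part that is home to one of the $h$ given items is home to more than $2g$ items. More than half of these are detached. At least $h/2$ items are therefore detached, and the cost is at least $hg/8$. This is a contradiction. ∎

In both applications below, we pad the dimension to a power of two with zero coordinates.

### E.2 Proof of Theorem 11(a)

We reduce from monotone 1-in-3 SAT, which is NP-complete [18]. An instance has at most $m$ variables and at most $m$ clauses, each a set of three variables. It asks for an assignment with exactly one true variable in every clause.

Let $g=m^3$ and $J=2g+1$. Use a coordinate $(e,C)$ for each $e\in\{1,\dots,J-1\}$ and each clause $C$. There are two kinds of items.

- For each $e$ and each variable $x$, the item $(e,x)$ equals 1 on the coordinates $(e,C)$ with $x\in C$.
- For $i=1,\dots,J$, *hub* $i$ equals $-1$ on all coordinates $(i,\cdot)$ and $-2$ on all coordinates $(i-1,\cdot)$, whenever these exist.

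All other entries are zero, and the items sum to zero.

Given a solution, group hub $i$ with the items $(i,x)$ for true $x$ and the items $(i-1,x)$ for false $x$. Each group sums to zero and has at most $k=m+1$ items.

Conversely, suppose that a zero-sum set contains exactly one of the hubs $e$ and $e+1$. Its items $(e,x)$ then meet every clause exactly once, or every clause exactly twice. Either case yields a solution. So if there is no solution, a zero-sum set that contains a hub contains all $J>2g$ hubs, and we may take $h=J$.

Here $N\le J(m+1)$, $z=m^{O(1)}$ and $\ell=O(\log m)$. Lemma 12 gives an instance with $n=2^{O(\log^2m)}$ points. The gap between its two cases is at least
$$\frac{hg}{40Nk}\ge\frac m{160}=2^{\Omega(\sqrt{\log n})}.$$
A running time that is quasi-polynomial in $n$ is also quasi-polynomial in $m$. ∎

### E.3 Proof of Theorem 11(b)

Let $\delta=\delta_0/(2C)$. Let $(A,b)$ be the input to be distinguished, with entries in $[0,q)$. Let $\hat A=[A\mid I_\kappa\mid qI_\kappa]$ and $r=\lfloor\frac14\log q\rfloor$. Use $r$ *segments* of $\kappa$ coordinates each. There are two kinds of items.

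- For $i=0,\dots,r$, there are $2^i$ *hubs of generation $i$*. Each equals $-b$ on segment $i$ and $2b$ on segment $i+1$, whenever these exist.
- For each segment $i$, each column of $\hat A$ and each sign, there are $2^{i+1}\kappa^2$ *helpers*. Each equals that signed column on segment $i$.

All other entries are zero. The items sum to zero, and $N\le26\kappa^32^r$.

**The LWE case.** With probability $1-o(1)$, we have $b=\hat Ax$ for an integer vector $x$ with $\|x\|_\infty\le2\kappa^2$. Give each hub of generation $i$ the helpers that represent $x$ on segment $i$ and $-2x$ on segment $i+1$. Each resulting group sums to zero and has at most $k=19\kappa^3$ items.

On segment $i$, this uses $2^i|x_j|$ helpers of each sign for column $j$. So there are enough helpers, and the unused ones form zero-sum pairs.

**The uniform case.** Consider the congruences
$$tb+Ax'+x''\equiv0\pmod q,\qquad0<|t|\le2^r,\quad\|x'\|_\infty,\|x''\|_\infty\le2^r.$$
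Each holds with probability $q^{-\kappa}$, because $q$ is prime and $b$ is uniform. There are at most $(3q^{1/4})^{2\kappa+1}=o(q^\kappa)$ of them. With probability $1-o(1)$, none holds.

Let $g=2^{r-2}$. Take a zero-sum set of at most $2g$ items, and let $t_i$ be its number of hubs of generation $i$. Segment $i$ gives one of the congruences above, with $t=2t_{i-1}-t_i$, unless this number is zero. Hence $t_i=2t_{i-1}$ for all $i$.

If the set contained a hub, it would have $t_r\ge2^r>2g$, which is impossible. So we may take $h=2^r$.

**Parameters.** Apply Lemma 12 with $q\le z\le q^{O(1)}$ and $\ell=O(\log\kappa)$. Then $q\le n\le q^{O(\log\kappa)}$, and in particular $\log\log n\ge\delta\log\kappa$. The gap is at least
$$\frac{hg}{40Nk}=\Omega(2^r/\kappa^6)=q^{\Omega(1)}\ge n^{\Omega(1/\log\kappa)}\ge n^{\Omega(\delta/\log\log n)}.$$

An algorithm with a smaller ratio, succeeding with probability at least $2/3$, distinguishes the two cases with advantage $2/3-o(1)$. Since $\log n=O(\kappa^\delta\log\kappa)$, the total running time is $n^{O(1)}+2^{(\log n)^C}\le2^{\kappa^{\delta_0}}$ for large $\kappa$. This contradicts the assumption. ∎
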